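\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{G_2(\mathbb C_{m+2})}
\DeclareMathOperator{\vspan}{Span}

\begin{document}

\title{A short proof of the nonexistence of semi-parallel real hypersurfaces in complex two-plane Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce from a single curvature identity Loo's theorem that the complex two-plane Grassmannian $\G$, $m\geq3$, contains no semi-parallel real hypersurface. The proof uses no classification theorem, and it works in every quaternionic Kaehler manifold of dimension at least $12$ with nonzero scalar curvature.
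\end{abstract}

\section{Introduction}

Let $M$ be a hypersurface of a Riemannian manifold, with curvature tensor $R$ and shape operator $A$. One calls $M$ \emph{semi-parallel} if $R\cdot A=0$, which means that $A$ commutes with every curvature operator $R(X,Y)$. By the Ricci identity, this holds whenever $A$ is parallel.

Such hypersurfaces were classified by Deprez \cite{deprez} in Euclidean spaces and by Dillen \cite{dillen} in the other real space forms. Ortega \cite{ortega}, completing earlier work of Maeda and of Niebergall and Ryan, showed that non-flat complex space forms contain none. For the Grassmannian $\G$ of complex two-planes in $\mathbb C_{m+2}$, Suh \cite{suh} ruled out parallel shape operators, and Loo then obtained the following stronger result.

\begin{theorem}[\cite{loo}]\label{thm:main}
For $m\geq3$, no real hypersurface of $\G$ is semi-parallel.
\end{theorem}

The proof in \cite{loo} has three cases, according to the position of the Reeb vector relative to the quaternionic structure. After computations with components of $R\cdot A$, the cases are excluded by means of the classification theorem of Berndt and Suh \cite{berndt-suh}, the principal curvatures of their model hypersurfaces, and a theorem of Lee and Suh \cite{lee-suh}. Hwang, Lee and Woo \cite{hwang-lee-woo} used the same classification results to treat Hopf hypersurfaces whose Reeb principal curvature is constant along the Reeb flow.

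The purpose of this paper is to give a direct proof of Theorem~\ref{thm:main}. We show that the curvature operators of \emph{any} real hypersurface of $\G$, $m\geq3$, act irreducibly on each tangent space (Lemma~\ref{lem:irreducible}). A semi-parallel hypersurface must therefore be totally umbilical, and the Codazzi equation excludes this. Both steps come from one identity for the ambient curvature tensor (Lemma~\ref{lem:identity}): the first uses its tangential part and the second its normal part. We take for granted only the formula for that tensor, the first Bianchi identity, and the equations of Gauss and Codazzi.

The identity itself is classical. An equivalent form appears in the standard proof that quaternionic Kaehler manifolds are Einstein (see \cite{ishihara} and \cite[Chapter 14]{besse}). Our use of the Bianchi identity is the one familiar from the theory of reducible holonomy. The absence of totally umbilical hypersurfaces is also known; Jentsch, Moroianu and Semmelmann \cite{jms} establish it for complete quaternionic Kaehler manifolds of nonzero scalar curvature. We prove what we need of these facts. Our contribution is the irreducibility lemma and the resulting proof of Theorem~\ref{thm:main}.

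Section 2 fixes the notation. Section 3 contains the identity and the irreducibility lemma. In Section 4 we prove Theorem~\ref{thm:main} and explain why the argument covers other quaternionic Kaehler manifolds. Section 5 recovers Loo's corollary on recurrent hypersurfaces.

\section{Real hypersurfaces in $\G$}

The manifold $\G$ has real dimension $4m$; we assume $m\geq3$ throughout. It carries a Riemannian metric $\la\,,\ra$, a Kaehler structure $J$ and a quaternionic Kaehler structure. The latter is locally spanned by orthogonal almost complex structures $J_1,J_2,J_3$ with
\[
J_aJ_{a+1}=J_{a+2}=-J_{a+1}J_a,\qquad JJ_a=J_aJ,
\]
where $a\in\{1,2,3\}$ and $J_4=J_1$, $J_5=J_2$. Let $J_0$ be the identity, and write
\[
(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y.
\]
With the usual normalization of the metric, the curvature tensor of $\G$ is (see \cite{berndt}, \cite{berndt-suh})
\begin{equation}\label{eqn:hatR}
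\hat R(X,Y)=S(X,Y)-2\sum_{b=1}^3\la J_bX,Y\ra J_b,
\end{equation}
where
\[
S(X,Y)=\sum_{b=0}^3\bigl(J_bX\wedge J_bY+JJ_bX\wedge JJ_bY\bigr)-2\la JX,Y\ra J.
\]
For a tangent vector $Z$ we put $\mathbb HZ=\vspan\{Z,J_1Z,J_2Z,J_3Z\}$. These four vectors are orthonormal if $Z$ is a unit vector. Since each $J_a$ is skew-symmetric, $Y\perp\mathbb HZ$ if and only if $Z\perp\mathbb HY$.

Let $M$ be a real hypersurface of $\G$. All our arguments are local, so we may fix a unit normal field $N$, with shape operator $A$. Put $\xi_a=-J_aN$, and let
\[
\mathfrak D=(\mathbb HN)^\perp
\]
be the orthogonal complement of $\vspan\{\xi_1,\xi_2,\xi_3\}$ in $TM$. If $Z\in\mathfrak D$, then $\mathbb HZ\subset\mathfrak D$. For $X\in TM$, let $\phi_aX=(J_aX)^\top$ be the tangential part of $J_aX$. It is immediate from these definitions that
\begin{equation}\label{eqn:phi}
\ker\phi_a=\mathbb R\xi_a,\qquad
\phi_3\xi_1=\xi_2,\qquad \phi_1\xi_2=\xi_3,\qquad
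\phi_a=J_a\ \text{ on }\mathfrak D.
\end{equation}
If $\nabla$ and $R$ denote the Levi-Civita connection and curvature tensor of $M$, the equations of Gauss and Codazzi read
\begin{align}
R(U,W)X&=(\hat R(U,W)X)^\top+\la W,AX\ra AU-\la U,AX\ra AW,\label{eqn:gauss}\\
\la\hat R(U,W)X,N\ra&=\la(\nabla_UA)W-(\nabla_WA)U,X\ra\label{eqn:codazzi}
\end{align}
for $U,W,X\in TM$.

\section{The curvature operators}

We first express $J_a$ as a combination of two ambient curvature operators.

\begin{lemma}\label{lem:identity}
For every unit vector $Z$ tangent to $\G$ and every $a\in\{1,2,3\}$,
\begin{equation}\label{eqn:key}
\hat R(Z,J_aZ)+\hat R(J_{a+1}Z,J_{a+2}Z)=-4J_a.
\end{equation}
\end{lemma}

\begin{proof}
Right multiplication by $J_{a+1}$ permutes $J_0,\dots,J_3$ up to sign, and $J_{a+1}$ is an isometry commuting with $J$. Hence $S(J_{a+1}X,J_{a+1}Y)=S(X,Y)$. Taking $X=Z$ and $Y=J_aZ$, we get
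\[
S(Z,J_aZ)+S(J_{a+1}Z,J_{a+2}Z)=0.
\]
By (\ref{eqn:hatR}), every unit vector $U$ satisfies $\hat R(U,J_aU)=S(U,J_aU)-2J_a$. Adding this equation for $U=Z$ and for $U=J_{a+1}Z$ gives (\ref{eqn:key}).
\end{proof}

The next lemma requires no hypothesis on the shape operator.

\begin{lemma}\label{lem:irreducible}
Let $M$ be a real hypersurface of $\G$, $m\geq3$, and let $x\in M$. No nonzero proper subspace of $T_xM$ is invariant under all the operators $R(U,W)$, $U,W\in T_xM$.
\end{lemma}

\begin{proof}
Let $X\in T_xM$, and let $Z\in\mathfrak D_x$ be a unit vector with $AX\perp\mathbb HZ$. The last two terms of (\ref{eqn:gauss}) vanish for $U,W\in\mathbb HZ$, so (\ref{eqn:key}) gives
\begin{equation}\label{eqn:tangential}
R(Z,J_aZ)X+R(J_{a+1}Z,J_{a+2}Z)X=-4\phi_aX,\qquad a\in\{1,2,3\}.
\end{equation}
Such a $Z$ exists for every $X$: take it orthogonal to $\mathbb HN+\mathbb H(AX)$, which has dimension at most $8<4m$. Thus a subspace invariant under all $R(U,W)$ is also invariant under each $\phi_a$.

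Suppose that $V$ is a nonzero proper invariant subspace. The curvature operators are skew-symmetric, so its orthogonal complement $V'$ in $T_xM$ is another one. As $\phi_1$ preserves $V$ and $V'$, the components of $\xi_1$ in these subspaces both lie in $\ker\phi_1=\mathbb R\xi_1$, and so one of them is zero. Interchanging $V$ and $V'$ if necessary, we have $\xi_1\in V$. Then (\ref{eqn:phi}) gives $\xi_2,\xi_3\in V$. Hence $V'\subset\mathfrak D_x$, and $V'$ is invariant under each $J_a$.

Now choose unit vectors $X\in V$ and $Z\in V'$ with $AX\perp\mathbb HZ$. This is possible because the condition consists of four bilinear equations in $(X,Z)$, while $\dim V+\dim V'=4m-1\geq11$: fix a unit vector in the smaller space and solve in the larger one.

For $U,W\in V'$, the first Bianchi identity says that
\[
R(U,W)X=-R(W,X)U-R(X,U)W.
\]
The left side lies in $V$ and the right side in $V'$, so both vanish. Since $\mathbb HZ\subset V'$, equation (\ref{eqn:tangential}) gives $\phi_1X=\phi_2X=0$. Therefore $X\in\mathbb R\xi_1\cap\mathbb R\xi_2=\{0\}$, a contradiction.
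\end{proof}

\section{Semi-parallel real hypersurfaces in $\G$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ is semi-parallel. The curvature operators commute with $A$, so they preserve its eigenspaces. By Lemma~\ref{lem:irreducible}, $A=\lambda I$ for a function $\lambda$, which is smooth because $A$ is. For $U,W\in\mathfrak D$, the Codazzi equation (\ref{eqn:codazzi}) then gives
\[
\la\hat R(U,W)\xi_1,N\ra=(U\lambda)\la W,\xi_1\ra-(W\lambda)\la U,\xi_1\ra=0.
\]
Taking a unit vector $Z\in\mathfrak D$ in (\ref{eqn:key}), and using $J_1\xi_1=N$, we reach the contradiction
\[
0=\la\hat R(Z,J_1Z)\xi_1+\hat R(J_2Z,J_3Z)\xi_1,N\ra=-4\la J_1\xi_1,N\ra=-4.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} and Lemma~\ref{lem:irreducible} hold in any quaternionic Kaehler manifold of dimension $4m\geq12$ with nonzero scalar curvature. Indeed, by Alekseevskii's decomposition (\cite{alekseevskii}; see also \cite{salamon}), the curvature tensor of such a manifold is
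\[
\hat R(X,Y)=R'(X,Y)+c\sum_{b=0}^3J_bX\wedge J_bY-2c\sum_{b=1}^3\la J_bX,Y\ra J_b.
\]
Here $c$ is a nonzero constant, and $R'$ is an algebraic curvature tensor whose operators $R'(X,Y)$ commute with each $J_a$. The pair symmetry of $R'$ gives $R'(J_aX,J_aY)=R'(X,Y)$. So the first two terms can play the role of $S$ in the proof of Lemma~\ref{lem:identity}, and (\ref{eqn:key}) holds with $-4c$ in place of $-4$. The subsequent proofs use nothing else about $\hat R$.
\end{remark}

\section{Recurrent real hypersurfaces in $\G$}

A hypersurface is \emph{recurrent} if $\nabla_XA=\omega(X)A$ for some $1$-form $\omega$ and all $X\in TM$. Loo observed that this condition implies semi-parallelism, which yields the following consequence of Theorem~\ref{thm:main}.

\begin{corollary}[\cite{loo}]
For $m\geq3$, no real hypersurface of $\G$ is recurrent.
\end{corollary}

\begin{proof}
Suppose that $M$ is recurrent. On the open set where $A\neq0$ we have $X\|A\|=\omega(X)\|A\|$, so $A/\|A\|$ is parallel and therefore commutes with the curvature operators. Thus $R\cdot A=0$ on this set. The same equation holds trivially at points where $A=0$. Hence $M$ is semi-parallel, contrary to Theorem~\ref{thm:main}.
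\end{proof}

\end{document}
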